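\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bydef}{\stackrel{\textnormal{\tiny def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Ly}{\mathcal{L}_y}
\newcommand{\Lx}{\mathcal{L}_x}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\talpha}{\tilde{\alpha}}
\newcommand{\tx}{\tilde{\chi}}
\newcommand{\bx}{\bar{\chi}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\cheb}{\mathcal{T}}

\begin{document}

\title{A short proof of the Newton-Kantorovich theorem for \\ localized radial solutions of elliptic systems on $\R^d$}
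\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localized radial solutions of semilinear elliptic systems can be validated by a theorem of van den Berg, H\'enot and Lessard, which reduces their existence to finitely many explicit inequalities. The longest part of its proof is the enclosure of a center-stable manifold by a fixed-point argument in a space of graphs. In this paper we give a short, self-contained proof of the theorem, with the same constants. We iterate on single orbits and measure the iterates in two norms: one gives convergence, the other gives the decay and the Lipschitz constant at once. No space of graphs and no Gr\"onwall estimate is needed, and one of the hypotheses turns out to be superfluous. The Newton-Kantorovich bounds are then read off from one splitting of the zero-finding problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

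Radial solutions of scalar semilinear elliptic equations on $\R^d$ are accessible through variational and phase space methods \cite{BL,JK}. For systems, or when the profile of a solution is wanted, one can turn to computer-assisted proofs. These have been based on rigorous integration of ordinary differential equations \cite{WZ,CLS} and, without radial symmetry, on Fourier analysis \cite{CLN}.

Van den Berg, H\'enot and Lessard \cite{BHL} gave a general criterion for the system
\begin{equation}\label{eq:pde}
\Delta U+\bN(U)=0,\qquad U:\R^d\to\R^q,
\end{equation}
where $\bN$ is a real polynomial map of degree $K\ge2$ with a zero $c\in\R^q$. A \emph{localized radial solution} is given by a profile $u$ satisfying
\begin{equation}\label{eq:ode}
u''+\frac{d-1}{r}u'+\bN(u)=0,\qquad u'(0)=0,\qquad \lim_{r\to\infty}(u,u')=(c,0).
\end{equation}
They use a Taylor series near $r=0$ and a Chebyshev series up to some radius $r_0$, where the orbit is required to lie on a center-stable manifold. Their main result \cite[Theorem 3.3]{BHL} states that, under explicit inequalities, this boundary value problem has exactly one solution in a ball around a numerical approximation.

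The proof in \cite{BHL} has two parts. The first, \cite[Proposition 2.2]{BHL}, obtains the manifold as a fixed point in a space of graphs, following \cite[\S4.1]{Chicone}. Each graph determines a nonlinear flow, which is controlled by four Gr\"onwall estimates. The argument needs two Lipschitz constants $\Lx,\Ly$ and three inequalities, and it is the inequality for $\Lx$ that provides the contraction. The second part estimates a Newton-like operator on the coefficients of the two series.

In this paper we prove the theorem using no result of \cite{BHL}, and no existence theorem other than Banach's. The main simplification is in the first part. We solve for one orbit at a time, with an explicit integral operator. This operator contracts in the supremum norm. In a suitably weighted norm it is nonexpansive, jointly in the orbit and the initial datum, and this single estimate yields the invariant set, the decay rate and the constant $\Ly$ of \cite{BHL}. The constant $\Lx$ and its inequality disappear. We also obtain uniqueness among all orbits in a box, from which it follows in a few lines that the solution is real. In the second part we keep the Newton-like operator of \cite{BHL}, since the constants in the statement refer to it. We split the problem into a diagonal, a finite-rank and a nonlinear term, so that the only computation with series is the primitive of a Chebyshev polynomial.

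The tools are classical. Iterating on orbits is Perron's method, see \cite[Chapter 13]{CL}. Weighted norms on orbits were used to reach optimal gap conditions by Miklav\v{c}i\v{c} \cite{Mik} and by Latushkin and Layton \cite{LL}; see \cite{CKO} for non-autonomous systems. The final contraction is the radii polynomial argument \cite{DLM,LR}. Operator notation and column-wise estimates on weighted $\ell^1$ spaces are standard there, see e.g.\ \cite{HT,WMG}. Our contribution is to show that these tools give the theorem of \cite{BHL} directly, without loss in any constant.

Section~\ref{sec:manifold} constructs the manifold, Section~\ref{sec:NK} proves the theorem, and Section~\ref{sec:app} comments on its use. Appendix~\ref{app:J} contains the computation with Chebyshev polynomials. Appendix~\ref{app:x}, which the theorem does not need, recovers the bound involving $\Lx$.

\section{Enclosure of the center-stable manifold}\label{sec:manifold}

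All finite products of normed spaces, including $\CC^q$, carry the maximum norm. We write $|\cdot|$ for norms and for induced operator norms. As in \cite{BHL}, we assume that $-D\bN(c)\Gamma=\Gamma\Lambda^2$, where $\Gamma$ is invertible, $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_q)$ and $\hl\bydef\min_i\Re\lambda_i>0$. The substitution
\begin{equation}\label{eq:coordinates}
x=r^{-1},\qquad u=c+\Gamma(y+z),\qquad u'=\Gamma\Lambda(z-y)
\end{equation}
turns the differential equation in \eqref{eq:ode} into
\begin{equation}\label{eq:normal}
x'=-x^2,\qquad y'=-\Lambda y+\psi(x,y,z),\qquad z'=\Lambda z-\psi(x,y,z),
\end{equation}
where
\[
\psi(x,y,z)\bydef\tfrac{d-1}{2}x(z-y)+\tfrac12\Lambda^{-1}\Gamma^{-1}\bigl(\bN(c+\Gamma(y+z))-D\bN(c)\Gamma(y+z)\bigr).
\]
Given $\delta,\mu,\Ly>0$, let $Q\bydef\{(y,z):|y|\le\mu,\ |z|\le\Ly\mu\}$, choose $\hat\psi>0$ with
\[
\hat\psi\ge\tfrac12\sup_{(y,z)\in Q}\bigl|\Lambda^{-1}\Gamma^{-1}\bigl(D\bN(c+\Gamma(y+z))-D\bN(c)\bigr)\Gamma\bigr|,
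\]
and set
\[
\kappa\bydef\tfrac{d-1}{2}\delta+\hat\psi,\qquad\theta\bydef\kappa(1+\Ly),\qquad\gamma\bydef\hl-\theta .
\]
We have $\psi(x,0,0)=0$ and, by the mean value inequality on $[0,\delta]\times Q$,
\begin{equation}\label{eq:lip}
|\psi(x,y_1,z_1)-\psi(x,y_2,z_2)|\le\kappa\bigl(|y_1-y_2|+|z_1-z_2|\bigr).
\end{equation}
Of the three inequalities in \cite[Proposition 2.2]{BHL} we keep the first and the third, which read
\begin{equation}\label{eq:hyp}
\gamma>0,\qquad \frac{\theta}{\hl+\gamma}\le\Ly .
\end{equation}

\begin{proposition}\label{prop:graph}
Assume \eqref{eq:hyp}. For every $\xi\in[0,\delta]$ and $|\eta|\le\mu$, exactly one solution of \eqref{eq:normal} satisfies $x(0)=\xi$, $y(0)=\eta$ and $(y(t),z(t))\in Q$ for all $t\ge0$. It obeys
\begin{equation}\label{eq:decay}
|y(t)|\le|\eta|e^{-\gamma t},\qquad|z(t)|\le\Ly|\eta|e^{-\gamma t},
\end{equation}
and the map $\talpha(\xi,\eta)\bydef z(0)$ satisfies
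\begin{equation}\label{eq:alpha}
\talpha(\xi,0)=0,\qquad|\talpha(\xi,\eta_1)-\talpha(\xi,\eta_2)|\le\Ly|\eta_1-\eta_2|.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi$, so that $x(t)=\xi/(1+\xi t)\in[0,\delta]$. By variation of constants, a continuous function $\omega=(y,z):[0,\infty)\to Q$ solves \eqref{eq:normal} with $y(0)=\eta$ if and only if it is a fixed point of
\[
[\Phi_\eta(\omega)](t)\bydef\left(e^{-\Lambda t}\eta+\int_0^te^{-\Lambda(t-s)}\psi(x(s),\omega(s))\,ds,\ \int_t^\infty e^{-\Lambda(s-t)}\psi(x(s),\omega(s))\,ds\right).
\]
We use the two norms
\[
\|\omega\|_\infty\bydef\sup_{t\ge0}\bigl(|y(t)|+|z(t)|\bigr),\qquad
\|\omega\|_\gamma\bydef\sup_{t\ge0}e^{\gamma t}\max\bigl\{|y(t)|,\Ly^{-1}|z(t)|\bigr\}.
\]

Since $\int_0^\infty e^{-\hl|t-s|}\,ds\le2/\hl$, the bound \eqref{eq:lip} shows that $\Phi_\eta$ has Lipschitz constant $2\kappa/\hl$ for $\|\cdot\|_\infty$. This constant is less than $1$. Indeed, if $\Ly\ge1$, then $2\kappa\le\theta<\hl$. If $\Ly<1$, then $4\kappa\Ly<\kappa(1+\Ly)^2\le2\hl\Ly$, where the last step is a rearrangement of the second inequality in \eqref{eq:hyp}. Uniqueness follows.

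For the other norm we claim that
\begin{equation}\label{eq:key}
\|\Phi_{\eta_1}(\omega_1)-\Phi_{\eta_2}(\omega_2)\|_\gamma\le M\bydef\max\bigl\{|\eta_1-\eta_2|,\|\omega_1-\omega_2\|_\gamma\bigr\}.
\end{equation}
By \eqref{eq:lip}, the two values of $\psi$ at time $s$ differ by at most $M\theta e^{-\gamma s}$. The claim therefore follows from
\[
e^{-\hl t}+\theta\int_0^te^{-\hl(t-s)}e^{-\gamma s}\,ds=e^{-\gamma t},\qquad
\theta\int_t^\infty e^{-\hl(s-t)}e^{-\gamma s}\,ds=\frac{\theta e^{-\gamma t}}{\hl+\gamma}\le\Ly e^{-\gamma t}.
\]

The continuous functions with $\|\omega\|_\gamma\le\mu$ take values in $Q$ and form a complete set for $\|\cdot\|_\infty$. By \eqref{eq:key} and $\Phi_0(0)=0$, the contraction $\Phi_\eta$ maps this set into itself. Hence the iterates $\Phi_\eta^k(0)$ converge uniformly to a fixed point $\omega_\eta$. By \eqref{eq:key} and induction, $\|\Phi^k_{\eta_1}(0)-\Phi^k_{\eta_2}(0)\|_\gamma\le|\eta_1-\eta_2|$ for all $k$. Letting $k\to\infty$ at each $t$, we obtain
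\[
\|\omega_{\eta_1}-\omega_{\eta_2}\|_\gamma\le|\eta_1-\eta_2|.
\]
Since $\omega_0=0$, this contains both \eqref{eq:decay} and \eqref{eq:alpha}.
\end{proof}

The graph of $\talpha$ consists exactly of the points whose forward orbit stays in $[0,\delta]\times Q$. It is thus forward invariant, and its orbits tend to $0$: it is the local center-stable manifold. The orbits on the graph considered in \cite{BHL} stay in the same box, so the two graphs coincide.

\section{The Newton-Kantorovich argument}\label{sec:NK}

\subsection{The zero-finding problem}

Fix $\ell,L>0$, $\nu>1$, truncation orders $m\ge2$ and $n\ge1$, and $r_*\in(0,e^{-1/(m+1)}]$. Put $r_0\bydef\ell r_*+L$. With $\cheb_k$ the Chebyshev polynomials, consider
\[
\mathscr T\bydef\Bigl\{a=\sum_{k\ge0}a_kr^k:|a|\bydef\sum_k|a_k|<\infty\Bigr\},\qquad
\mathscr C_\nu\bydef\Bigl\{a=\sum_{k\ge0}a_k\cheb_k:|a|\bydef\sum_k|a_k|\nu^k<\infty\Bigr\}.
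\]
These are Banach algebras of complex functions on $[0,1]$ and $[-1,1]$ respectively, the second because $2\cheb_j\cheb_k=\cheb_{j+k}+\cheb_{|j-k|}$. Their norms dominate the supremum norm. The projections $\pi_{\le k}$ and $\pi_{>k}$ keep the modes of index $\le k$ and $>k$. The unknown is
\[
\chi=(\eta,\phi,v,w)\in X\bydef\CC^q\times\CC^q\times\mathscr T^q\times\mathscr C_\nu^{1+2q}.
\]
Here $\phi$ stands for $u(0)$, $v(r)$ for $u(\ell r)$, and $w=(w^{(1)},w^{(2)},w^{(3)})$ for $(r^{-1},u,u')$ on $[\ell r_*,r_0]$, rescaled to $[-1,1]$. The vector field for this triple is
\[
f(w)\bydef\bigl(-(w^{(1)})^2,\ w^{(3)},\ -(d-1)w^{(1)}w^{(3)}-\bN(w^{(2)})\bigr).
\]
We use the two truncations
\[
\Pi\chi\bydef(\eta,\phi,\pi_{\le m}v,\pi_{\le n}w),\qquad\Pi'\chi\bydef(\eta,\phi,\pi_{\le m}v,\pi_{\le Kn+1}w).
\]

Let $H$ be the diagonal operator on formal power series that fixes $1$ and $r$ and multiplies $r^k$ by $k(k+d-2)$ for $k\ge2$. Let $(Ja)(s)\bydef\int_{-1}^sa$. In Appendix~\ref{app:J} we check that, on $\mathscr C_\nu$,
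\begin{equation}\label{eq:J}
|J|\le1+\nu,\qquad
|\pi_{>n}Ja|\le\frac{\nu+\nu^{-1}}{2(n+1)}|\pi_{>n-1}a|,\qquad
|\pi_{\le n}J\pi_{>n+1}|\le\frac{1}{\nu^{n+2}((n+2)^2-1)}.
\end{equation}

For $\sigma\in\{r_*,1\}$ (see Remark~\ref{rem:sigma}) and a $\CC^q$-valued function $\alpha$ of $\eta$, define
\begin{equation}\label{eq:F}
F(\chi;\alpha)\bydef
\underbrace{\begin{pmatrix}0\\0\\Hv\\-w\end{pmatrix}}_{\mathcal D\chi}
+\underbrace{\begin{pmatrix}w^{(2)}(1)-c-\Gamma(\eta+\alpha(\eta))\\ w^{(3)}(1)-\Gamma\Lambda(\alpha(\eta)-\eta)\\-\phi\\ \bigl((\ell r_*)^{-1},\,v(r_*),\,\sigma\ell^{-1}v'(r_*)\bigr)\end{pmatrix}}_{\mathcal E(\chi;\alpha)}
+\underbrace{\begin{pmatrix}0\\0\\ \ell^2r^2\bN(v)\\ \frac L2Jf(w)\end{pmatrix}}_{\mathcal R(\chi)},
\end{equation}
where the third component is a formal power series. The term $\mathcal D$ is diagonal, $\mathcal E$ takes values in $\Pi X$ and is affine when $\alpha=0$, and $\mathcal R:X\to X$ is polynomial.

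\begin{remark}\label{rem:sigma}
In \cite{BHL} the orders $m,n$ are called $n_{\mathscr T},n_{\mathscr C}$, and the Chebyshev coefficients $a_k$, $k\ge1$, are written $2\{a\}_k$; the norms are the same. The map printed there contains the sum $\sum_k k v_kr_*^k=r_*v'(r_*)$, and so equals \eqref{eq:F} with $\sigma=r_*$. Matching the derivatives at $r=\ell r_*$ requires $\sigma=1$, which is clearly what is intended. We treat both values together.
\end{remark}

\subsection{The Newton-Kantorovich Theorem}

Let $\bN_{\rm abs}$ and $f_{\rm abs}$ be the polynomial maps obtained from $\bN$ and $f$ by replacing each coefficient by its modulus. For such a map $P$ we write $|D^2P(\zeta)|=\max_i\sum_{j,k}|\partial_j\partial_kP_i(\zeta)|$. We also abbreviate
\[
\tau_1\bydef\frac{\ell^2}{(m+1)(m+d-1)},\qquad\tau_2\bydef\frac{L(\nu+\nu^{-1})}{4(n+1)}.
\]
For $\sigma=r_*$ the next statement is \cite[Theorem 3.3]{BHL}, without the hypothesis on $\Lx$.

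\begin{theorem}[\bf Newton-Kantorovich]\label{thm:NK}
Let $\varrho,\Ly>0$, let $\bx=(\bar\eta,\bar\phi,\bar v,\bar w)\in\Pi X$, and let $A:\Pi X\to\Pi X$ be linear and injective. Assume \eqref{eq:hyp} for $\delta=r_0^{-1}$ and $\mu=|\bar\eta|+\varrho$, and put $\alpha\bydef\talpha(\delta,\cdot)$. Define $B:\CC^q\to X$ by $Bz\bydef A(\Gamma z,\Gamma\Lambda z,0,0)$, and
\begin{align*}
Y&\bydef|A\Pi F(\bx;0)|+\max\bigl\{\tau_1|\pi_{>m-2}\bN(\bar v)|,\ \tau_2|\pi_{>n-1}f(\bar w)|\bigr\},\\
Z_1&\bydef|\Pi-A\Pi DF(\bx;0)\Pi'|+\max\bigl\{\tau_1|D\bN(\bar v)|,\ \tau_2|Df(\bar w)|\bigr\}\\
&\qquad+|A|\max\Bigl\{\frac{2}{\nu^{Kn+2}},\ r_*^{m}\max\bigl\{r_*,\sigma\ell^{-1}(m+1)\bigr\}+\frac{L|Df(\bar w)|}{\nu^{n+2}((n+2)^2-1)}\Bigr\},\\
Z_2&\bydef(|A|+1)\max\Bigl\{\ell^2\bigl|D^2\bN_{\rm abs}\bigl((|\bar v_i|+\varrho)_i\bigr)\bigr|,\ \frac{L(1+\nu)}2\bigl|D^2f_{\rm abs}\bigl((|\bar w_i|+\varrho)_i\bigr)\bigr|\Bigr\}.
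\end{align*}
If $\brho\in[0,\varrho]$ satisfies
\begin{subequations}
\begin{align}
Y+|B|\Ly|\bar\eta|+(Z_1+|B|\Ly)\brho+\tfrac12Z_2\brho^2&\le\brho,\label{eq:radii1}\\
Z_1+|B|\Ly+Z_2\brho&<1,\label{eq:radii2}
\end{align}
\end{subequations}
then $F(\,\cdot\,;\alpha)$ has exactly one zero $\tx\in X$ with $|\tx-\bx|\le\brho$.
\end{theorem}

\begin{proof}
Let $S\chi\bydef(0,0,H^{-1}\pi_{>m}v,-\pi_{>n}w)$. The operator $\mathcal A\bydef A\Pi+S$ is injective, also on formal series, so the zeros of $F(\,\cdot\,;\alpha)$ are the fixed points of $T(\chi)\bydef\chi-\mathcal AF(\chi;\alpha)$. Since $S\mathcal D=I-\Pi$ and $S\mathcal E=0$,
\[
T(\chi)=T_0(\chi)+B\alpha(\eta),\qquad T_0(\chi)\bydef\Pi\chi-A\Pi F(\chi;0)-S\mathcal R(\chi).
\]
Thus $T_0:X\to X$ is a continuous polynomial map, and $T(\chi)$ is defined for $|\chi-\bx|\le\varrho$, because then $|\eta|\le\mu$.

\emph{The bound $Y$.} The definition of $H$ and the second estimate in \eqref{eq:J} give
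\begin{equation}\label{eq:tail}
\bigl|S\bigl(0,0,\ell^2r^2a,\tfrac L2Jb\bigr)\bigr|\le\max\bigl\{\tau_1|\pi_{>m-2}a|,\ \tau_2|\pi_{>n-1}b|\bigr\}.
\end{equation}
As $\Pi\bx=\bx$, it follows that $|T_0(\bx)-\bx|\le Y$.

\emph{The bound $Z_1$.} Writing $DF$ for $DF(\bx;0)$, we have
\[
DT_0(\bx)=(\Pi-A\Pi DF\,\Pi')-S\,D\mathcal R(\bx)-A\Pi DF\,(I-\Pi').
\]
These three operators are bounded by the three summands of $Z_1$. For the first there is nothing to prove, and for the second this is \eqref{eq:tail}. For the third, let $\chi=(0,0,v,w)$ lie in the range of $I-\Pi'$, with $|\chi|\le1$. Multiplication of power series does not lower the index of a mode, so
\[
\Pi DF\chi=\Bigl(w^{(2)}(1),\ w^{(3)}(1),\ 0,\ \bigl(0,v(r_*),\sigma\ell^{-1}v'(r_*)\bigr)+\tfrac L2\pi_{\le n}J\,Df(\bar w)w\Bigr).
\]
Here $|w(1)|\le\nu^{-(Kn+2)}$ and $|v(r_*)|\le r_*^{m+1}$. Also $|v'(r_*)|\le(m+1)r_*^m$, because $kr_*^{k-1}$ decreases for $k\ge m+1$. Finally, the entries of $Df(\bar w)$ have degree at most $(K-1)n$. Hence $Df(\bar w)w$ has only modes of index $\ge n+2$, and the third estimate in \eqref{eq:J} applies. This proves $|DT_0(\bx)|\le Z_1$.

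\emph{The bound $Z_2$.} We have $D^2T_0=-\mathcal AD^2\mathcal R$, with $|\mathcal A|\le|A|+1$ and $|J|\le1+\nu$. In a Banach algebra, every polynomial $P$ satisfies $|P(a_1,a_2,\dots)|\le P_{\rm abs}(|a_1|,|a_2|,\dots)$. Applied to the second partial derivatives of $\bN$ and $f$, this gives $|D^2T_0(\chi)|\le Z_2$ for $|\chi-\bx|\le\varrho$.

\emph{Conclusion.} On the closed ball of radius $\brho$ about $\bx$ we now have $|DT_0(\chi)|\le Z_1+Z_2|\chi-\bx|$. Integrating along a segment and using \eqref{eq:alpha}, we find
\[
|T(\chi_1)-T(\chi_2)|\le\Bigl(Z_1+|B|\Ly+\tfrac12Z_2\bigl(|\chi_1-\bx|+|\chi_2-\bx|\bigr)\Bigr)|\chi_1-\chi_2|.
\]
Moreover, $|T(\bx)-\bx|\le Y+|B|\Ly|\bar\eta|$. Taking $\chi_2=\bx$, we see from \eqref{eq:radii1} that $T$ maps the ball into itself. By \eqref{eq:radii2} it is a contraction, and Banach's theorem completes the proof.
\end{proof}

The proof uses nothing about $\alpha$ beyond \eqref{eq:alpha}. It remains to pass from the zero $\tx=(\tilde\eta,\tilde\phi,\tilde v,\tilde w)$ to a real solution of \eqref{eq:pde}. We denote complex conjugation by $\dagger$. As in \cite{BHL}, the columns $\Gamma_i$ of $\Gamma$ are chosen so that conjugation permutes the pairs $(\lambda_i,\Gamma_i)$.

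\begin{lemma}\label{lem:real}
In Theorem~\ref{thm:NK}, if $\Gamma\bar\eta,\bar\phi,\bar v,\bar w$ are real, then so are $\Gamma\tilde\eta,\tilde\phi,\tilde v,\tilde w$.
\end{lemma}

\begin{proof}
The map $\eta^*\bydef\Gamma^{-1}(\Gamma\eta)^\dagger$ conjugates and permutes coordinates, and it commutes with $\Lambda$. Since $\bN$ and $c$ are real, $(y,z)\mapsto(y^*,z^*)$ preserves both \eqref{eq:normal} and $Q$. The uniqueness in Proposition~\ref{prop:graph} gives $\alpha(\eta^*)=\alpha(\eta)^*$. Hence the isometry $\chi^*\bydef(\eta^*,\phi^\dagger,v^\dagger,w^\dagger)$, which fixes $\bx$, satisfies $F(\chi^*;\alpha)=F(\chi;\alpha)^\dagger$. The uniqueness in Theorem~\ref{thm:NK} gives $\tx^*=\tx$.
\end{proof}

\begin{corollary}\label{cor:C0}
In the setting of Lemma~\ref{lem:real} with $\sigma=1$, put $\varepsilon\bydef\Ly(|\bar\eta|+\brho)$ and
\[
\bar u(r)\bydef\begin{cases}
\bar v(r/\ell),&0\le r\le\ell r_*,\\
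\bar w^{(2)}\bigl(\tfrac2L(r-\ell r_*)-1\bigr),&\ell r_*<r\le r_0,\\
c+\Gamma e^{-\Lambda(r-r_0)}\bar\eta,&r>r_0.
\end{cases}
\]
Then \eqref{eq:ode} has a real solution $\tilde u$ with $|\tilde u(r)-c|=O(e^{-\gamma r})$ and
\[
\sup_{r\ge0}|\tilde u(r)-\bar u(r)|\le\max\bigl\{\brho,\ |\Gamma|\bigl(\max\{\brho,\varepsilon\}+\varepsilon\bigr)\bigr\}.
\]
\end{corollary}

\begin{proof}
By the third row of \eqref{eq:F}, $\tilde u(r)=\tilde v(r/\ell)$ solves the differential equation on $(0,\ell)$, with $\tilde u'(0)=0$. By the fourth row, $\tilde w$ continues $(r^{-1},\tilde u,\tilde u')$ from $\ell r_*$ to $r_0$. By the first two rows, the coordinates \eqref{eq:coordinates} at $r_0$ are $(\delta,\tilde\eta,\alpha(\tilde\eta))$. Proposition~\ref{prop:graph} then continues $\tilde u$ to infinity with the stated decay, and $\tilde u$ stays real because its data at $r_0$ are real.

On $[0,r_0]$ the error is at most $|\tx-\bx|\le\brho$. For $r=r_0+t$, put $a\bydef1-e^{-\hl t}$ and $b\bydef1-e^{-\gamma t}$. Concavity gives $\gamma a\le\hl b$, that is, $(\hl+\gamma)(a-b)\le\theta(a+b)$. Hence $a-b\le\Ly(a+b)$. By \eqref{eq:lip} and \eqref{eq:decay} we have $|\psi|\le\theta|\tilde\eta|e^{-\gamma t}$ along the orbit, so the fixed-point equation for $y$ yields
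\[
|y(t)+z(t)-e^{-\Lambda t}\bar\eta|\le\brho(1-a)+|\tilde\eta|(a-b)+\varepsilon(1-b)\le\brho(1-a)+\varepsilon a+\varepsilon\le\max\{\brho,\varepsilon\}+\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}
The error bound in \cite[Corollary 3.5]{BHL} has $\brho$ in place of $\max\{\brho,\varepsilon\}$. It relies on the estimate $|y(t)-e^{-\Lambda t}\bar\eta|\le\brho$, which we could not justify in general. The two bounds agree when $\varepsilon\le\brho$, and \eqref{eq:radii1} forces this whenever $|B|\ge1-Z_1$. Theorem~\ref{thm:NK} is not affected.
\end{remark}

\section{Applications}\label{sec:app}

Any data satisfying the hypotheses of \cite[Theorem 3.3]{BHL} satisfy those of Theorem~\ref{thm:NK} with $\sigma=r_*$. The Klein-Gordon, Swift-Hohenberg and FitzHugh-Nagumo solutions of \cite{BHL} come from checking such hypotheses in interval arithmetic. We have not repeated those computations.

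In practice, the verification at infinity reduces to one inequality. Compute $\hat\psi$ on the box $|y|,|z|\le\mu$ and check that $2\kappa<\hl$. Then \eqref{eq:hyp} holds for
\[
\Ly=\frac{\kappa}{\hl-\kappa+\sqrt{\hl^2-2\kappa\hl}}<1,
\]
the smaller root of $\kappa(1+\Ly)^2=2\hl\Ly$.

For instance, the Klein-Gordon nonlinearity $\bN(U)=-U+U^2+U^3$ on $\R^3$ has $c=0$ and $\Gamma=\Lambda=1$. Both solutions in \cite[\S4.1]{BHL} have $\delta\le0.068$ and $\mu\le5.1\times10^{-6}$. With $\hat\psi=2\mu+6\mu^2$ we get $\kappa<0.0681$, and \eqref{eq:hyp} holds for $\Ly=0.037$.

\appendix

\section{The bounds on the integration operator}\label{app:J}

By the triangle inequality, it suffices to check \eqref{eq:J} on each $\cheb_k$, whose norm is $\nu^k$. We have
\[
J\cheb_0=\cheb_1+1,\qquad J\cheb_1=\frac{\cheb_2-1}{4},\qquad
J\cheb_k=\frac{\cheb_{k+1}}{2(k+1)}-\frac{\cheb_{k-1}}{2(k-1)}-\frac{(-1)^k}{k^2-1}\quad(k\ge2).
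\]
In the three cases, $\nu^{-k}|J\cheb_k|$ is at most $1+\nu$, $\frac14(\nu+\nu^{-1})$ and $\frac\nu6+\frac12+\frac13$. This gives the first estimate. A mode $\cheb_j$ with $j>n\ge1$ occurs in $J\cheb_k$ only if $j=k\pm1$, which forces $k\ge n$, and its coefficient is $\pm1/(2j)$. This gives the second. For $k\ge n+2$, only the constant term survives $\pi_{\le n}$, which gives the third.

\section{Dependence on the center variable}\label{app:x}

For completeness we recover the one remaining assertion of \cite[Proposition 2.2]{BHL}, namely
\begin{equation}\label{eq:Lx}
|\talpha(\xi_1,\eta)-\talpha(\xi_2,\eta)|\le\Lx|\eta||\xi_1-\xi_2|.
\end{equation}
If $d=1$, then $\talpha$ does not depend on $\xi$. Let $d\ge2$ and $a\bydef\frac{d-1}2(1+\Ly)$. The hypothesis on $\Lx>0$ that we omitted reads
\[
\Lx\ge\frac1{2\gamma+\theta}\Bigl(1+\frac{\theta}{2\gamma-a\delta}\Bigr)(a+\kappa\Lx),
\]
where the denominators are understood to be positive, as the estimates in \cite{BHL} require. It implies $(2\gamma-\kappa)\Lx\ge a>0$.

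Let $p(t)$ be the norm of the difference between the values of $\psi$ along the two orbits, and put $(Gp)(t)\bydef\int_0^\infty e^{-\hl|t-s|}p(s)\,ds$. The function $p$ is bounded. Since $|x_1(t)-x_2(t)|\le|\xi_1-\xi_2|$, the fixed-point equation, \eqref{eq:lip} and \eqref{eq:decay} give
\[
p-\kappa Gp\le a|\eta||\xi_1-\xi_2|\,g,\qquad g(t)\bydef e^{-\gamma t}.
\]
The two integrals in the proof of Proposition~\ref{prop:graph} give
\[
(g-\kappa Gg)(t)=\Bigl(\frac{\Ly}{1+\Ly}-\frac{\kappa}{\hl+\gamma}\Bigr)e^{-\gamma t}+\frac{e^{-\hl t}}{1+\Ly}\ge\Bigl(1-\frac\kappa{2\gamma}\Bigr)e^{-\hl t},
\]
because the first bracket is nonnegative by \eqref{eq:hyp} and $\gamma\le\hl$. Multiply the inequality for $p$ by $g$, integrate, and use the symmetry of the kernel of $G$. The result is
\[
(2\gamma-\kappa)\int_0^\infty e^{-\hl t}p(t)\,dt\le a|\eta||\xi_1-\xi_2|.
\]
This integral dominates the left-hand side of \eqref{eq:Lx}, which is therefore proved.

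\end{document}
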